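\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ric}{\text{\rm Ric}}
\newcommand{\scal}{\text{\rm scal}}
\newcommand{\vol}{\text{\rm vol}}

\begin{document}

\title[Spectrally nonnegative isotropic curvature]{Einstein manifolds with spectrally nonnegative isotropic curvature are locally symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Many rigidity theorems for Einstein metrics start from a pointwise lower bound on the curvature. The prototype is due to S.~Tachibana \cite{Tachibana}, who deduced local symmetry from nonnegativity of the curvature operator. His hypothesis has been relaxed to conditions on sums of eigenvalues by P.~Petersen and M.~Wink \cite{Petersen-Wink} and by X.~Li and P.~Petersen \cite{Li-Petersen}. For recent results in dimension four, see \cite{Fu-Lu} and the references given there.

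This paper is about the isotropic curvature of M.~Micallef and J.D.~Moore \cite{Micallef-Moore}. Let $(M,g)$ be a Riemannian manifold of dimension $n \geq 4$; all manifolds will be connected and without boundary. The isotropic curvature of an orthonormal four-frame $e = \{e_1,e_2,e_3,e_4\}$ is
\[R[e] = R_{1313} + R_{1414} + R_{2323} + R_{2424} - 2 \, R_{1234}.\]
We write $\mu(x)$ for the minimum of $R[e]$ over all such frames in $T_x M$, so that $\mu = 4$ on the unit sphere. S.~Brendle \cite{Brendle} proved that a compact Einstein manifold is locally symmetric if $\mu \geq 0$, and has constant curvature if $\mu > 0$. The case $n=4$ had been settled by M.~Micallef and M.~Wang \cite{Micallef-Wang}.

We show that the same conclusions hold when $\mu$ is allowed to change sign:

\begin{theorem}
\label{main.theorem}
Let $(M,g)$ be a compact Einstein manifold of dimension $n \geq 4$. If the lowest eigenvalue of the operator
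\[-\Delta + \frac{n-3}{2} \, \mu\]
is nonnegative, then $(M,g)$ is locally symmetric. If it is positive, then $(M,g)$ has constant sectional curvature.
\end{theorem}

Theorem \ref{main.theorem} leads to a sharp integral inequality. If $\Ric = (n-1) \, g$, then the function $1 - \frac{\mu}{4}$ is nonnegative, and the hypothesis in \cite{Brendle} says that it is at most $1$ everywhere. It suffices to assume this in the mean:

\begin{theorem}
\label{integral.theorem}
Let $(M,g)$ be a compact manifold of dimension $n \geq 4$ with $\Ric = (n-1) \, g$. Put $p = \frac{n}{2}$ if $n \neq 5$, and $p = \frac{13}{5}$ if $n=5$. If $(M,g)$ does not have constant sectional curvature, then
\[\int_M \Big ( 1 - \frac{\mu}{4} \Big )^p \geq \vol(M,g),\]
and equality holds if and only if $(M,g)$ is locally symmetric.
\end{theorem}

The method also applies when the Weyl tensor $W$ is harmonic, that is, divergence-free. In this setting we minimize over the two parts of the curvature tensor separately, and put
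\[\sigma = \min_e W[e] + \min_e \, (R-W)[e].\]
We have $\sigma \leq \mu$, with equality if $g$ is Einstein or $n=4$.

\begin{theorem}
\label{harmonic.theorem}
Let $(M,g)$ be a compact manifold of dimension $n \geq 4$ with harmonic Weyl tensor. If the operator $-\Delta + c \, \sigma$ is nonnegative for some $c > \frac{n-3}{2}$, then $(M,g)$ is locally conformally flat or locally symmetric.
\end{theorem}

The constant $\frac{n-3}{2}$ is a threshold in every dimension. At this value, Theorem \ref{harmonic.theorem} fails for smooth manifolds, and Theorem \ref{main.theorem} fails for Einstein orbifolds. Moreover, if $n$ is odd, then Theorem \ref{integral.theorem} is false for every exponent $p < \frac{n-1}{2}$. The examples are given in Section \ref{examples}. We have not been able to reach the exponent $\frac{n}{2}$ for $n=5$, except in the modified inequality (\ref{dim.5}) below. We also do not determine the best exponent in Theorem \ref{integral.theorem}, or whether $\frac{n-3}{2}$ can be lowered for smooth Einstein manifolds.

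Integral gap theorems for the Weyl tensor of an Einstein metric go back to M.~Singer \cite{Singer}; see also \cite{Itoh-Satoh}. In dimension four, sharp results were obtained by M.~Gursky and C.~LeBrun \cite{Gursky-LeBrun}, and by Gursky \cite{Gursky} for harmonic $W^+$. Their method covers the case $n=4$ of Theorems \ref{integral.theorem} and \ref{harmonic.theorem}. The closest work in higher dimensions is that of L.~Branca, G.~Catino, D.~Dameno, and P.~Mastrolia \cite{BCDM}. They give a sharp lower bound for the $L^{n/2}$-norm of $\langle Q(W),W \rangle / |W|^2$, where $\langle Q(W),W \rangle$ is the cubic term in the Bochner formula. Dimension five is exceptional in their work too. We take from \cite{Gursky-LeBrun} and \cite{BCDM} the use of $|W|^{\frac{n-3}{n-1}}$ as a test function.

The proof of Theorem \ref{main.theorem} has two further ingredients. The first is a sharp bound for the cubic term by the isotropic curvature. We obtain it by comparing two estimates for the blow-up time of Hamilton's ODE. This bound already gives a proof of the theorem in \cite{Brendle} which avoids the classification of holonomy groups. The second ingredient is an analysis of the case in which the lowest eigenvalue is zero. Here the Bochner formula does not show that $W$ is parallel. It shows that a multiple of $W$ is parallel with respect to a conformal metric. We prove that this metric splits off a surface unless $g$ is locally symmetric, and conclude with the Kazdan-Warner identity.

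\section{Preliminary results}

Let $V$ be a Euclidean vector space of dimension $n \geq 4$. We use the full tensor norm, and put $I_{ijkl} = \delta_{ik} \delta_{jl} - \delta_{il} \delta_{jk}$. Note that $I[e] = 4$. By a Weyl tensor we mean an algebraic curvature tensor with zero Ricci tensor. For an algebraic curvature tensor $R$, the formula
\[Q(R)_{ijkl} = \sum_{p,q} \big ( R_{ijpq} \, R_{klpq} + 2 \, R_{ipkq} \, R_{jplq} - 2 \, R_{iplq} \, R_{jpkq} \big )\]
defines another algebraic curvature tensor. If $W$ is a Weyl tensor, then so is $Q(W)$, and
\begin{equation}
\label{Q.shift}
Q(W + c \, I) = Q(W) + 2(n-1) \, c^2 \, I
\end{equation}
for all $c \in \mathbb{R}$ (cf. \cite{Bohm-Wilking}, \cite{Brendle}).

It is well known that $Q$ is a gradient (cf. \cite{Bohm-Wilking}). Indeed, for any algebraic curvature tensor $S$ we have
\[\langle Q(R),S \rangle = \sum R_{ijpq} \, R_{klpq} \, S_{ijkl} + 4 \sum R_{ipkq} \, R_{jplq} \, S_{ijkl}.\]
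Each sum is the trace of a product of three symmetric endomorphisms of $V \otimes V$, and such a trace is symmetric in its three factors. Hence
\begin{equation}
\label{gradient}
\frac{d}{dt} \langle Q(R+tS),R+tS \rangle \Big |_{t=0} = 3 \, \langle Q(R),S \rangle.
\end{equation}

We rely on the following theorem (see also \cite{Brendle-book}, Chapter 7):

\begin{theorem}[S.~Brendle and R.~Schoen \cite{Brendle-Schoen}; H.~Nguyen \cite{Nguyen}]
\label{invariance}
Let $R(t)$, $t \in [0,T)$, be a solution of the ODE $\frac{d}{dt} R = Q(R)$. If $R(0)$ has nonnegative isotropic curvature, then so does $R(t)$ for each $t \in [0,T)$.
\end{theorem}

For a Weyl tensor $W$, we define
\[\kappa(W) = -\frac{1}{4} \, \min_e W[e].\]
This is the least number $c$ for which $W + c \, I$ has nonnegative isotropic curvature.

\begin{lemma}
\label{coercive}
There is a constant $C = C(n) > 0$ such that $|W| \leq C \, \kappa(W)$ for every Weyl tensor $W$.
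\end{lemma}

\textbf{Proof.}
The Weyl tensors form a nontrivial irreducible representation of $O(n)$. The average of $W[e]$ over all frames is an invariant linear function of $W$, so it vanishes. Hence $\kappa(W) \geq 0$, with equality only if $W[e] = 0$ for all $e$. The tensors with the latter property form an invariant subspace. This subspace does not contain the tensor $W_*$ defined below, so it is zero. The lemma now follows from the continuity and homogeneity of $\kappa$. \\

One Weyl tensor will play a special role. Given a two-plane $P \subset V$, let $W_*$ be the tensor which acts on
\[\Lambda^2 V = \Lambda^2 P \oplus (P \wedge P^\perp) \oplus \Lambda^2 P^\perp\]
with eigenvalues $n-2$, $-1$, and $\frac{2}{n-3}$, respectively. Then $W_* + I$ is the curvature tensor of the product $S^2 \times S^{n-2}$ with $\Ric = (n-1) \, g$. It is nonnegative as an operator, and $W_*[e] = -4$ if $e_1,e_2 \in P$. Using the identity $\Delta R + Q(R) = 2(n-1) \, R$ on this product (see \cite{Brendle}, Proposition 3), we obtain
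\begin{equation}
\label{model}
\kappa(W_*) = 1, \qquad Q(W_*) = 2(n-1) \, W_*.
\end{equation}

Now let $(M,g)$ be a Riemannian manifold. Its Schouten tensor $A$ is defined by $\Ric = (n-2) \, A + (\text{\rm tr} \, A) \, g$. We have $(R-W)[e] = 2 \sum_{i=1}^4 A(e_i,e_i)$. Therefore,
\begin{equation}
\label{sigma}
\sigma = 2 \, (a_1+a_2+a_3+a_4) - 4 \, \kappa(W),
\end{equation}
where $a_1 \leq \hdots \leq a_n$ are the eigenvalues of $A$. If $\Ric = (n-1) \lambda \, g$, then $\mu = \sigma = 4 \, (\lambda - \kappa(W))$.

If $W$ is harmonic, then it satisfies the second Bianchi identity, as well as the Bochner formula
\begin{equation}
\label{bochner}
\frac{1}{2} \, \Delta |W|^2 = |DW|^2 + 2 \sum \Ric_{ij} \, W_{ipqr} \, W_{jpqr} - \langle Q(W),W \rangle
\end{equation}
(see \cite{Besse}, Chapter 16, and \cite{Tran}). Every Einstein metric has harmonic Weyl tensor.

\section{A cubic inequality for Weyl tensors}

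\begin{proposition}
\label{cubic}
Every Weyl tensor $W$ satisfies
\[\langle Q(W),W \rangle \leq 2(n-1) \, \kappa(W) \, |W|^2.\]
Equality holds if and only if $Q(W) = 2(n-1) \, \kappa(W) \, W$.
\end{proposition}

\textbf{Proof.}
We may assume that $W \neq 0$. Put
\[T = \frac{1}{2(n-1) \, \kappa(W)}, \qquad c(t) = \frac{1}{2(n-1) \, (T-t)}.\]
Let $W(t)$ be the solution of $\frac{d}{dt} W(t) = Q(W(t))$ with $W(0) = W$. It is a nonzero Weyl tensor for as long as it exists. Since $c' = 2(n-1) \, c^2$, the identity (\ref{Q.shift}) shows that $W(t) + c(t) \, I$ solves the same ODE. As $c(0) = \kappa(W)$, Theorem \ref{invariance} gives $\kappa(W(t)) \leq c(t)$ whenever $t<T$ and $W(t)$ is defined. By Lemma \ref{coercive}, the solution $W(t)$ exists on all of $[0,T)$.

Consider the positive function $\varphi(t) = |W(t)|^{-1}$. Using (\ref{gradient}), we find that
\begin{align*}
\varphi' &= -|W|^{-3} \, \langle Q(W),W \rangle, \\
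\varphi'' &= -3 \, |W|^{-5} \, \big ( |Q(W)|^2 \, |W|^2 - \langle Q(W),W \rangle^2 \big ) \leq 0
\end{align*}
along the solution. Hence $\varphi$ is concave, and
\[0 \leq \lim_{t \to T} \varphi(t) \leq \varphi(0) + T \, \varphi'(0).\]
The inequality $\varphi(0) + T \, \varphi'(0) \geq 0$ is the one we want.

If equality holds, then the concave function $\varphi$ meets its tangent line at $0$ again at time $T$, so it is affine. Thus $\varphi''(0) = 0$. This means that $Q(W)$ is a multiple of $W$, and the factor must be $\frac{1}{T}$. The converse is clear. \\

\section{The refined Kato inequality}

The inequality in Proposition \ref{kato} below is known (see \cite{BKN}, \cite{CGH}). We give a proof, because we need an explicit description of the equality case.

Fix a unit vector $\nu \in V$ and an orthonormal basis $\{e_1,\hdots,e_n\}$. We define skew-symmetric endomorphisms $\theta_1,\hdots,\theta_n$ by
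\[\theta_j X = \langle X,\nu \rangle \, e_j - \langle X,e_j \rangle \, \nu.\]
They act skew-symmetrically on four-tensors by
\[(\theta_j S)(X_1,\hdots,X_4) = \sum_{a=1}^4 S(X_1,\hdots,\theta_j X_a,\hdots,X_4).\]
We call a Weyl tensor $W$ \textit{adapted to $\nu$} if there are an orthonormal basis with $e_1 = \nu$ and numbers $b_2,\hdots,b_n$ with sum zero such that $W$ is diagonal in the basis $\{e_i \wedge e_j\}$ and
\begin{equation}
\label{adapted}
W_{1j1j} = b_j, \qquad W_{jkjk} = -\frac{b_j+b_k}{n-3}
\end{equation}
for distinct $j,k \geq 2$. For example, $W_*$ is adapted to every unit vector in $P$.

\begin{lemma}
\label{rotation}
For every Weyl tensor $W$, we have
\[\sum_{j=1}^n |\theta_j W|^2 = 4 \, |W|^2 + 4(n-2) \, |W(\nu,\cdot,\cdot,\cdot)|^2 \leq 2(n-1) \, |W|^2.\]
Equality holds if $W$ is adapted to $\nu$. For $n \geq 5$, it holds only in this case.
\end{lemma}

\textbf{Proof.}
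We have $\sum_j \theta_j^2 X = -X - (n-2) \, \langle X,\nu \rangle \, \nu$ and
\begin{align*}
\sum_j \theta_j X \otimes \theta_j Y &= \langle X,\nu \rangle \langle Y,\nu \rangle \sum_j e_j \otimes e_j + \langle X,Y \rangle \, \nu \otimes \nu \\
&- \langle X,\nu \rangle \, Y \otimes \nu - \langle Y,\nu \rangle \, \nu \otimes X.
\end{align*}
Consider the terms of $\sum_j \theta_j \theta_j W$ in which two different arguments are acted on. The first summand above contributes nothing, as $W$ is trace-free. For the same reason, the second contributes a tensor orthogonal to $W$. In the contribution of the last two, the coefficient of $\langle X_1,\nu \rangle$ is a multiple of
\[W(X_2,\nu,X_3,X_4) + W(X_3,X_2,\nu,X_4) + W(X_4,X_2,X_3,\nu),\]
which vanishes by the first Bianchi identity. The same applies to the other three arguments. Thus only the terms involving $\theta_j^2$ contribute to $\sum_j |\theta_j W|^2 = -\sum_j \langle \theta_j \theta_j W,W \rangle$, and the stated identity follows.

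Let $E$, $F$, and $G$ be the restrictions to $\nu^\perp$ of $W(\nu,\cdot,\nu,\cdot)$, $W(\nu,\cdot,\cdot,\cdot)$, and $W$. The Ricci tensor of $G$ is the trace-free tensor $-E$. Hence $|G|^2 = |G_0|^2 + \frac{4}{n-3} \, |E|^2$, where $G_0$ is the Weyl part of $G$. Moreover,
\[|W|^2 = 4 \, |E|^2 + 4 \, |F|^2 + |G|^2, \qquad |W(\nu,\cdot,\cdot,\cdot)|^2 = 2 \, |E|^2 + |F|^2.\]
Consequently,
\[(n-3) \, |W|^2 - 2(n-2) \, |W(\nu,\cdot,\cdot,\cdot)|^2 = 2(n-4) \, |F|^2 + (n-3) \, |G_0|^2.\]
This proves the inequality. Diagonalizing $E$, we see that $W$ is adapted to $\nu$ precisely when $F = 0$ and $G_0 = 0$. \\

\begin{proposition}
\label{kato}
Let $(M,g)$ have harmonic Weyl tensor. On the set where $W \neq 0$, we have
\[|DW|^2 \geq \frac{n+1}{n-1} \, \big | D|W| \big |^2.\]
Put $v = |W|^{\frac{1}{n-1}}$, and let $\hat{D}$ and $\hat{W}$ be the Levi-Civita connection and the Weyl tensor of $\hat{g} = v^2 \, g$. Equality holds at a point if and only if the following conditions hold there:
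\begin{itemize}
\item[(i)] $\hat{D}(v^{3-n} \, \hat{W}) = 0$.
\item[(ii)] If $Dv \neq 0$, then equality holds in Lemma \ref{rotation} for $\nu = Dv/|Dv|$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
Put $S = W/|W|$. At the given point, write $D \log v = t \, \nu$, where $t \geq 0$ and $|\nu| = 1$. Since $W$ is divergence-free, the second Bianchi identity gives
\begin{align*}
\sum_j (\theta_j D_{e_j} W)(X_1,\hdots,X_4) &= -\sum_{a=1}^4 (D_{X_a} W)(X_1,\hdots,\nu,\hdots,X_4) \\
&= -2 \, (D_\nu W)(X_1,\hdots,X_4),
\end{align*}
where $\nu$ replaces $X_a$. Taking the inner product with $W$ and using $\langle \theta_j W,W \rangle = 0$, we obtain
\[\sum_j \langle D_{e_j} S,\theta_j S \rangle = 2(n-1) \, t.\]
We also have $|DW|^2 = \big | D|W| \big |^2 + |W|^2 \, |DS|^2$ and $\big | D|W| \big | = (n-1) \, t \, |W|$. Therefore,
\begin{align*}
&|W|^{-2} \, \Big ( |DW|^2 - \frac{n+1}{n-1} \, \big | D|W| \big |^2 \Big ) = |DS|^2 - 2(n-1) \, t^2 \\
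&= \sum_j |D_{e_j} S - t \, \theta_j S|^2 + t^2 \, \Big ( 2(n-1) - \sum_j |\theta_j S|^2 \Big ).
\end{align*}
By Lemma \ref{rotation}, the last term is nonnegative, and it vanishes exactly when (ii) holds. Finally, the two connections are related by
\[\hat{D}_{e_j} Y = D_{e_j} Y + e_j(\log v) \, Y + t \, \theta_j Y.\]
Since $\hat{W} = v^2 \, W$, it follows that
\[\hat{D}_{e_j}(v^{3-n} \, \hat{W}) = \hat{D}_{e_j}(v^4 \, S) = v^4 \, (D_{e_j} S - t \, \theta_j S).\]
So the first term vanishes exactly when (i) holds. \\

We next identify the tensors for which Proposition \ref{cubic} and Lemma \ref{rotation} are both sharp.

\begin{lemma}
\label{type}
Let $W \neq 0$ be a Weyl tensor which is adapted to $\nu$ and satisfies $Q(W) = 2(n-1) \, \kappa(W) \, W$. Then $W$ is a positive multiple of $W_*$ for some two-plane $P$ containing $\nu$.
\end{lemma}

\textbf{Proof.}
Write $\kappa = \kappa(W) > 0$. By (\ref{adapted}),
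\[Q(W)_{1j1j} = 2 \, b_j^2 - \frac{2}{n-3} \sum_{k \neq 1,j} b_k \, (b_j+b_k) = \frac{2}{n-3} \, \big ( (n-1) \, b_j^2 - |b|^2 \big ).\]
Hence every $b_j$ is a root of the polynomial $x^2 - (n-3) \, \kappa \, x - \frac{1}{n-1} \, |b|^2$. Denote the roots by $\alpha > 0$ and $-\beta < 0$, so that $\alpha - \beta = (n-3) \, \kappa$. Suppose that they occur $k$ and $l$ times among the $b_j$. Then $k+l = n-1$ and $k\alpha = l\beta$. In particular, $l > k \geq 1$.

We may therefore order the basis so that $b_2 = \alpha$ and $b_3 = b_4 = -\beta$. For the frame $e = \{e_1,e_2,e_3,e_4\}$, we obtain
\[-4\kappa \leq W[e] = -2\beta - 2\kappa.\]
Thus $\beta \leq \kappa$. This gives $\alpha \geq (n-2) \, \beta$, hence $l \geq (n-2) \, k$. It follows that $k=1$ and $\alpha = (n-2) \, \beta$. By (\ref{adapted}), we have $W = \beta \, W_*$, where $P$ is spanned by $e_1$ and $e_2$. \\

\section{Proof of the main theorem}

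In this section, $(M,g)$ is a compact manifold of dimension $n \geq 4$ with harmonic Weyl tensor. We put
\[\gamma = \frac{n-3}{n-1}, \qquad \mathcal{E}(f) = \int_M \Big ( |Df|^2 + \frac{n-3}{2} \, \sigma \, f^2 \Big ).\]

\begin{lemma}
\label{ricci.term}
We have
\[2 \sum \Ric_{ij} \, W_{ipqr} \, W_{jpqr} \geq (n-1) \, (a_1+a_2+a_3+a_4) \, |W|^2.\]
\end{lemma}

\textbf{Proof.}
In an eigenbasis of $A$, the left-hand side equals $\sum_i a_i \, q_i$, where
\[q_i = 2 \, |W|^2 + 2(n-2) \, |W(e_i,\cdot,\cdot,\cdot)|^2.\]
The sum of the $q_i$ is $4(n-1) \, |W|^2$, and $0 \leq q_i \leq (n-1) \, |W|^2$ by Lemma \ref{rotation}. Under these constraints, $\sum_i a_i \, q_i$ is smallest when all the weight lies on $a_1,\hdots,a_4$. \\

\begin{proposition}
\label{ground.state}
Assume that $\mathcal{E}(f) \geq 0$ for all $f \in H^1(M)$, and that $W$ does not vanish identically. Then $W$ vanishes nowhere, and $\mathcal{E}(|W|^\gamma) = 0$. Moreover, equality holds in Propositions \ref{cubic} and \ref{kato} at every point of $M$.
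\end{proposition}

\textbf{Proof.}
For $\varepsilon > 0$, let $w_\varepsilon = (|W|^2 + \varepsilon^2)^{\frac{1}{2}}$ and
\[Z_\varepsilon = \frac{1}{2} \, \Delta |W|^2 - \frac{n+1}{n-1} \, |Dw_\varepsilon|^2 - \frac{n-1}{2} \, \sigma \, |W|^2.\]
By (\ref{sigma}) and (\ref{bochner}),
\begin{align}
\label{Z}
Z_\varepsilon &= \Big [ |DW|^2 - \frac{n+1}{n-1} \, |Dw_\varepsilon|^2 \Big ] \notag \\
&+ \Big [ 2(n-1) \, \kappa(W) \, |W|^2 - \langle Q(W),W \rangle \Big ] \\
&+ \Big [ 2 \sum \Ric_{ij} \, W_{ipqr} \, W_{jpqr} - (n-1) \, (a_1+\hdots+a_4) \, |W|^2 \Big ]. \notag
\end{align}
We have $|Dw_\varepsilon| \leq \big | D|W| \big |$ where $W \neq 0$, and $Dw_\varepsilon = 0$ where $W = 0$. Hence the three brackets are nonnegative by Proposition \ref{kato}, Proposition \ref{cubic}, and Lemma \ref{ricci.term}. Since $2 - \gamma = \frac{n+1}{n-1}$, we have
\begin{equation}
\label{laplacian}
\Delta w_\varepsilon^\gamma = \gamma \, w_\varepsilon^{\gamma-2} \, Z_\varepsilon + \frac{n-3}{2} \, \sigma \, |W|^2 \, w_\varepsilon^{\gamma-2}.
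\end{equation}
Multiplying by $w_\varepsilon^\gamma$ and integrating, we obtain
\begin{equation}
\label{energy}
\mathcal{E}(w_\varepsilon^\gamma) + \gamma \int_M w_\varepsilon^{2\gamma-2} \, Z_\varepsilon = \frac{n-3}{2} \, \varepsilon^2 \int_M \sigma \, w_\varepsilon^{2\gamma-2}.
\end{equation}
The right-hand side is $O(\varepsilon^{2\gamma})$, because $w_\varepsilon \geq \varepsilon$.

Thus the functions $w_\varepsilon^\gamma$ are bounded in $H^1(M)$ as $\varepsilon \to 0$. They converge uniformly to $u = |W|^\gamma$. Hence $u \in H^1(M)$ and $\mathcal{E}(u) \leq 0$. As $\mathcal{E}$ is nonnegative, $\mathcal{E}(u) = 0$ and $u$ is a minimizer. So $u$ is a nonnegative weak solution of $\Delta u = \frac{n-3}{2} \, \sigma \, u$. Since $\sigma$ is continuous and $u$ is not identically zero, the Harnack inequality gives $u > 0$.

We may now take $\varepsilon = 0$ in (\ref{Z}) and (\ref{energy}). This gives $Z_0 = 0$, so each bracket in (\ref{Z}) vanishes. \\

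\textbf{Proof of Theorem \ref{harmonic.theorem}.}
The hypothesis implies that
\[\mathcal{E}(f) \geq \Big ( 1 - \frac{n-3}{2c} \Big ) \int_M |Df|^2\]
for all $f$. If $W$ does not vanish identically, then $|W|$ is constant by Proposition \ref{ground.state}. Equality in Proposition \ref{kato} then gives $DW = 0$. By a theorem of A.~Derdzi\'nski and W.~Roter \cite{Derdzinski-Roter}, a Riemannian manifold whose Weyl tensor is parallel and nonzero is locally symmetric. \\

To reach the threshold for Einstein metrics, we use the Kazdan-Warner identity in the following form (see \cite{Bourguignon-Ezin}): if $X$ is a conformal vector field on a compact surface $\Sigma$ with Gauss curvature $K$, then $\int_\Sigma X(K) = 0$. It is used in a similar way for Einstein warped products in \cite{Case-Shu-Wei}.

On a Riemannian product $\Sigma^2 \times N^{n-2}$ with Weyl tensor $\hat{W}$, an orthonormal basis $\{e_1,e_2\}$ of $T\Sigma$ satisfies
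\begin{align}
\label{product.weyl}
\hat{W}_{1212} &= K - \frac{2K}{n-2} + \frac{2K + \scal_N}{(n-1)(n-2)} \\
&= \frac{n-3}{n-1} \, K + \frac{\scal_N}{(n-1)(n-2)}. \notag
\end{align}

\begin{lemma}
\label{surface}
Let $\hat{g}$ be a product metric on $\Sigma^2 \times N^{n-2}$, where $\Sigma$ is compact. Let $v$ be a positive function such that $v^{-2} \, \hat{g}$ is Einstein. If $\hat{W}_{1212} = a \, v^{n-3}$ for a constant $a \neq 0$, then $v$ is constant on each slice $\Sigma \times \{y\}$.
\end{lemma}

\textbf{Proof.}
The Einstein condition implies that $\Ric_{\hat{g}} + (n-2) \, v^{-1} \, \hat{D}^2 v$ is pointwise a multiple of $\hat{g}$. A slice is totally geodesic, and $\Ric_{\hat{g}} = K \, \hat{g}$ along it. So the restriction of $v$ to a slice has pure trace Hessian, and its gradient $X$ is a conformal vector field on $\Sigma$. By (\ref{product.weyl}),
\[X(K) = (n-1) \, a \, v^{n-4} \, |X|^2.\]
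The Kazdan-Warner identity now forces $X = 0$. \\

\textbf{Proof of Theorem \ref{main.theorem}.}
Since $g$ is Einstein, we have $\sigma = \mu$. If $W$ vanishes identically, then $g$ has constant curvature and there is nothing to prove. Otherwise, Proposition \ref{ground.state} applies. It shows that the lowest eigenvalue is zero, which proves the second assertion.

For the first assertion, it suffices to show that $v = |W|^{\frac{1}{n-1}}$ is constant, as equality in Proposition \ref{kato} then gives $DR = DW = 0$. Suppose that $v$ is not constant. Write $\Ric = (n-1) \lambda \, g$. Since $\mathcal{E}(1) \geq 0$ and $\kappa(W) > 0$, we have $\lambda > 0$. By Myers' theorem, the universal cover of $M$ is compact. The pointwise equalities in Proposition \ref{ground.state} lift to this cover, so we may assume that $M$ is simply connected. By Proposition \ref{kato}, the nonzero tensor
\[\hat{S} = v^{3-n} \, \hat{W}\]
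is parallel with respect to $\hat{g} = v^2 \, g$. We distinguish two cases.

\textit{Case 1:} $n \geq 5$. Consider any point at which $Dv \neq 0$. By Proposition \ref{kato} and Lemma \ref{rotation}, the tensor $W$ is adapted to $Dv/|Dv|$ there. By Proposition \ref{cubic} and Lemma \ref{type}, it is a positive multiple of $W_*$ for a two-plane $P$ containing $Dv$. As $n-2 > \frac{2}{n-3}$, the largest eigenvalue of $\hat{S}$ at this point is positive and simple, with eigenspace $\Lambda^2 P$.

Since $\hat{S}$ is parallel, its top eigenspace defines a $\hat{g}$-parallel field of two-planes on all of $M$. By de Rham's theorem, $(M,\hat{g})$ is a product $\Sigma^2 \times N^{n-2}$ with $\Sigma$ tangent to this field. The component $\hat{S}_{1212}$ is a positive constant. By Lemma \ref{surface}, $Dv$ is orthogonal to $\Sigma$. But we have seen that $Dv$ is tangent to $\Sigma$ wherever it is nonzero. This is a contradiction.

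\textit{Case 2:} $n=4$. Suppose first that $W^+$ or $W^-$ vanishes identically. A compact, simply connected, half conformally flat Einstein manifold with positive scalar curvature is homothetic to $S^4$ or $\mathbb{CP}^2$, by a theorem of N.~Hitchin (see \cite{Besse}, Theorem 13.30). So $v$ is constant, a contradiction.

Hence $\hat{S}^+$ and $\hat{S}^-$ are nonzero parallel trace-free symmetric endomorphisms of bundles of rank three. Each of them has a simple eigenvalue. As $M$ is simply connected, we obtain parallel unit sections $\omega^+$ of $\Lambda^+$ and $\omega^-$ of $\Lambda^-$. The parallel form $\omega^+ + \omega^-$ is decomposable, so $(M,\hat{g})$ is a product of two compact surfaces. The Weyl tensor of such a product is pointwise a multiple of $W_*$. Thus $\hat{S}_{1212} = \hat{S}_{3434}$ is a nonzero constant. Lemma \ref{surface} applies to both factors and shows that $v$ is constant. This contradiction completes the proof. \\

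\textbf{Proof of Theorem \ref{integral.theorem}.}
We take all norms with respect to the volume measure normalized to have mass one. On a compact manifold with $\Ric \geq (n-1) \, g$, the Sobolev inequality
\begin{equation}
\label{sobolev}
\|Df\|_2^2 \geq \frac{n}{q-2} \, \big ( \|f\|_q^2 - \|f\|_2^2 \big )
\end{equation}
holds for $2 < q \leq \frac{2n}{n-2}$ (see \cite{Ilias}, \cite{Veron}). We choose $q = \frac{2p}{p-1}$, which is allowed since $p \geq \frac{n}{2}$. For $n \neq 5$, we have
\[\frac{n}{q-2} - 2(n-3) = \frac{(n-4)(n-6)}{4} \geq 0.\]
For $n=5$, we have $\frac{n}{q-2} = 4 = 2(n-3)$.

Write $\kappa = \kappa(W) = 1 - \frac{\mu}{4}$. Since $\|f\|_q \geq \|f\|_2$, it follows from (\ref{sobolev}) and H\"older's inequality that
\begin{align*}
\frac{\mathcal{E}(f)}{\vol(M,g)} &\geq \|Df\|_2^2 + 2(n-3) \, \big ( \|f\|_2^2 - \|\kappa\|_p \, \|f\|_q^2 \big ) \\
&\geq 2(n-3) \, (1 - \|\kappa\|_p) \, \|f\|_q^2.
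\end{align*}
By Theorem \ref{main.theorem}, the metric has constant curvature if $\|\kappa\|_p < 1$, and is locally symmetric if $\|\kappa\|_p = 1$. Conversely, a locally symmetric space with positive Ricci curvature has nonnegative curvature operator, so that $\kappa \leq 1$. If its curvature is not constant, then $\|\kappa\|_p = 1$ by what we have just shown. \\

For $n=5$, we can also write $\mu = \frac{15}{4} \, (1 - \frac{16\kappa-1}{15})$ and use (\ref{sobolev}) with $q = \frac{10}{3}$. Under the hypotheses of Theorem \ref{integral.theorem}, the same argument then gives
\begin{equation}
\label{dim.5}
\int_M \Big ( 1 - \frac{4\mu}{15} \Big )_+^{\frac{5}{2}} \geq \vol(M,g),
\end{equation}
again with equality if and only if $(M,g)$ is locally symmetric.

\section{Borderline examples}
\label{examples}

We first show that the range of $c$ in Theorem \ref{harmonic.theorem} is optimal. For $n=4$, the metrics below go back to Derdzi\'nski \cite{Derdzinski}.

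\begin{proposition}
For each $n \geq 4$, there is a metric on $T^2 \times S^{n-2}$ with harmonic Weyl tensor such that $|W|$ is not constant and $-\Delta + \frac{n-3}{2} \, \sigma$ is nonnegative.
\end{proposition}

\textbf{Proof.}
Choose a non-flat metric on $T^2$ which is $C^4$-close to a flat one. Its Gauss curvature $K$ is not constant. Let $\hat{g}$ be its product with the unit sphere, and put
\[v = (K+1)^{\frac{1}{n-3}}, \qquad g = v^{-2} \, \hat{g}.\]
The tensor $\hat{W}$ is pointwise a multiple of $W_*$, where $P$ is tangent to $T^2$. By (\ref{product.weyl}), $v^{3-n} \, \hat{W}$ is a constant positive multiple of $W_*$, so it is $\hat{g}$-parallel. By the conformal transformation law for the divergence, the Weyl tensor of $g$ is harmonic if and only if $v^{3-n} \, \hat{W}$ is divergence-free for $\hat{g}$. Hence $g$ has harmonic Weyl tensor. Moreover, $|W|$ is a positive constant times $v^{n-1}$.

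We claim that the three brackets in (\ref{Z}) vanish for $\varepsilon = 0$. For the first, this follows from Proposition \ref{kato}, since $Dv \in P$. For the second, it follows from (\ref{model}). For the third, note that the Schouten tensor of $g$ preserves $P$ and is a multiple of $g$ on $P^\perp$. Since $g$ is $C^2$-close to the product of a flat torus and the unit sphere, the two smallest eigenvalues belong to $P$. In the proof of Lemma \ref{ricci.term}, we thus have $q_1 = q_2 = (n-1) \, |W|^2$ and $a_3 = \hdots = a_n$, and equality holds.

By (\ref{laplacian}), the positive function $|W|^\gamma$ lies in the kernel of $-\Delta + \frac{n-3}{2} \, \sigma$. So the lowest eigenvalue is zero. \\

The next example shows that the global argument in Lemma \ref{surface} cannot be avoided.

\begin{proposition}
For each $n \geq 4$, there is a compact Einstein orbifold of dimension $n$ which is not locally symmetric and on which $-\Delta + \frac{n-3}{2} \, \mu$ is nonnegative.
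\end{proposition}

\textbf{Proof.}
For small $a > 0$, the function $U(r) = 1 - r^2 - a \, r^{3-n}$ has two simple positive zeros $r_1 < r_2$. Between them, the Schwarzschild-de Sitter metric
\[g = U^{-1} \, dr^2 + U \, d\tau^2 + r^2 \, g_{S^{n-2}}\]
satisfies $\Ric = (n-1) \, g$. The ratio $|U'(r_1)/U'(r_2)|$ is continuous in $a$ and tends to infinity as $a \to 0$. We choose $a$ so that it is rational. For a suitable period of $\tau$, both cone angles are then of the form $\frac{2\pi}{k}$ with $k \in \mathbb{N}$, and $g$ extends to a compact orbifold.

The Weyl tensor of $g$ is $\frac{n-3}{2} \, a \, r^{1-n} \, W_*$, so $g$ is not locally symmetric. By (\ref{model}), we have $\mu = 4 - 2(n-3) \, a \, r^{1-n} = -2 \, U'/r$. The positive function $u = r^{3-n}$ satisfies
\[\Delta u = r^{2-n} \, (r^{n-2} \, U \, u')' = -(n-3) \, r^{2-n} \, U' = \frac{n-3}{2} \, \mu \, u.\]
Again, the lowest eigenvalue is zero. \\

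Finally, we turn to the exponent in Theorem \ref{integral.theorem}.

\begin{proposition}
Let $n = 2m+1 \geq 5$. There is a sequence of compact $n$-manifolds with $\Ric = (n-1) \, g$, none of them locally symmetric, along which the mean value of $(1 - \frac{\mu}{4})^p$ tends to zero for every $0 < p < m$.
\end{proposition}

\textbf{Proof.}
We use the Sasaki-Einstein metrics of J.~Gauntlett, D.~Martelli, J.~Sparks, and D.~Waldram \cite{GMSW} with base $\mathbb{CP}^{m-1}$. Their transverse K\"ahler metric is
\[U^{-1} \, dr^2 + r^2 \, U \, \eta^2 + r^2 \, g_{FS}, \qquad U(r) = 1 - r^2 - a \, r^{-2m}.\]
Here, $g_{FS}$ has holomorphic sectional curvature $4$, $\eta$ is locally the connection form of the Hopf fibration, and $r$ ranges between the two positive zeros $r_1 < r_2$ of $U$. By Section 3 of \cite{GMSW}, these data define a smooth compact Einstein manifold whenever a certain continuous function of $a$ takes a rational value. That function vanishes only at $a=0$. So we obtain such manifolds for a sequence of positive values $a \to 0$. Along this sequence, $r_1 \to 0$, $r_2 \to 1$, and $a \leq r_1^{2m}$.

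In an adapted unitary frame, the transverse curvature tensor is a linear function, with constant coefficients, of the three quantities
\[\frac{1-U}{r^2} = 1 + s, \quad -\frac{U'}{2r} = 1 - ms, \quad -\frac{U''}{2} - \frac{3U'}{2r} = 4 + 2m(m-1)s,\]
where $s = a \, r^{-2m-2}$. The Weyl tensor of a Sasaki-Einstein metric is the difference between its transverse curvature tensor and the curvature tensor of $\mathbb{CP}^m$, which corresponds to $s=0$. Hence $1 - \frac{\mu}{4} = \kappa(W)$ is a fixed positive multiple of $s$. In particular, the metrics are not locally symmetric.

The volume density in the variable $r$ is proportional to $r^{2m-1}$. For $1 \leq p < m$, the mean value of $\kappa(W)^p$ is therefore at most
\[C \, a^p \int_{r_1}^{r_2} r^{2m-1-(2m+2)p} \, dr \leq C' \, r_1^{2m-2p},\]
which tends to zero. The case $p<1$ follows from H\"older's inequality. \\

\end{document}
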